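\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Hn}{\mathbb H^n}
\allowdisplaybreaks

\begin{document}

\title{Two weight estimates on trees and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two weight problem for the centered maximal function on trees and hyperbolic spaces. For $1<p<q<\infty$ the strong and the weak type $(p,q)$ estimates are each characterized by a single Muckenhoupt condition. This holds for all fractional maximal functions, on every locally finite tree and on every Gromov hyperbolic Cartan--Hadamard manifold with Ricci curvature bounded below. The result has a counterpart for Riesz potentials, and it answers a question of Levi and Santagati. For $q\le p$ we prove that, on the $k$-ary tree and on real hyperbolic space, the problem contains the two weight problem of every positive matrix. For $p=q$, testing on balls is shown to characterize the restricted estimate on every tree. On the $k$-ary tree it characterizes the full estimate if the dual weight is doubling of order less than $2$, and this order is sharp.
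\end{abstract}

\maketitle

\section{Introduction and Main results}

In 1982 Sawyer \cite{S} solved the two weight problem for the Hardy--Littlewood maximal function on $\mathbb R^n$ and for its fractional variants. If $1<p\le q<\infty$ and $u,\sigma$ are weights, his theorem asserts the equivalence of these two properties.
\begin{itemize}
\item For every function $f$,
\[
\|M(f\sigma)\|_{L^q(u)}\lesssim\|f\|_{L^p(\sigma)}.
\]
\item For every cube $Q$,
\[
\|\chi_QM(\chi_Q\sigma)\|_{L^q(u)}\lesssim\sigma(Q)^{1/p}.
\]
\end{itemize}
For $p<q$ Wheeden \cite{W} replaced the second property by a Muckenhoupt condition with a tail, in which the operator no longer appears. Versions for spaces of homogeneous type and for potentials can be found in \cite{GK,SW}. Here we deal with the same problem in negatively curved spaces, where the volume may grow exponentially.

Throughout the paper $(X,d,|\cdot|)$ is a space of one of the following kinds.
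\begin{itemize}
\item[(T)] A locally finite tree, identified with its set of vertices, with the graph distance and any measure giving finite positive mass to each vertex.
\item[(H)] A Cartan--Hadamard manifold of dimension $n$, with its Riemannian distance and volume, which has Ricci curvature bounded below and is Gromov hyperbolic.
\end{itemize}
Gromov hyperbolicity means that, for some $\delta\ge0$ and all $x,y,w,z$,
\[
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta,\qquad (x|y)_z=\tfrac12\big(d(x,z)+d(z,y)-d(x,y)\big).
\]
The model cases are the infinite rooted $k$-ary tree $T^k$, $k\ge2$, with the counting measure, and the real hyperbolic space $\Hn$. The class (H) also contains the harmonic $NA$ groups and all Cartan--Hadamard manifolds of pinched negative curvature. Balls are closed, and for $0\le\alpha<1$ we put
\[
M_\alpha f(x)=\sup_{r>0}\frac1{|B(x,r)|^{1-\alpha}}\int_{B(x,r)}|f|,\qquad M=M_0 .
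\]
A weight is a nonnegative locally integrable function. In order to treat strong and weak type together, $Y=Y(u)$ will stand for either $L^q(u)$ or $L^{q,\infty}(u)$, $1<q<\infty$. The latter is given the norm $\sup_Fu(F)^{-1/q'}\int_F|g|u$. We denote by $\cN(u,\sigma)$ the best constant in
\begin{equation}\label{eq:main}
\|M_\alpha(f\sigma)\|_{Y}\le \cN(u,\sigma)\|f\|_{L^p(\sigma)}.
\end{equation}
For $\sigma=v^{-\frac1{p-1}}$ this is the norm of $M_\alpha$ from $L^p(v)$ to $Y$.

The weak type $(1,1)$ of $M$ was proved on $\Hn$ by Str\"omberg \cite{St}, and on regular trees by Cowling, Meda and Setti \cite{CMS} and by Naor and Tao \cite{NT}. Weights on $T^k$ were first considered by Ombrosi, Rivera-R\'{\i}os and Safe \cite{ORS}. Ombrosi and Rivera-R\'{\i}os \cite{OR} then gave sufficient conditions, in one and two weights, for $p>1$. They also showed that the $A_p$ condition is not necessary and that Sawyer's condition on balls is not sufficient. Antezana and Ombrosi \cite{AO} carried the weighted theory over to $\Hn$.

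Recently the one weight strong type $(p,p)$ estimate was characterized on $T^k$ by Yang, Yuan and Zhang \cite{YYZ} and on $\Hn$ by Rana \cite{R}. Among other things, they proved that it is equivalent to the global testing condition
\begin{equation}\label{eq:test}
\|M(\chi_B\sigma)\|_{Y}\le\cT\sigma(B)^{1/p}\qquad\text{for every ball }B,
\end{equation}
with $Y=L^p(u)$ and $\sigma=u^{-\frac1{p-1}}$. Their proofs rest on an exponential decay of the spherical averages, which general pairs of weights do not enjoy. For two weights, and for $M_\alpha$ even with one weight, the results we know of are sufficient conditions and Fefferman--Stein inequalities \cite{ORS,OR,AO,GR,IRa,IRe}. Even without weights, the boundedness of $M_\alpha$ on homogeneous trees was left open on a segment of exponents by Levi and Santagati \cite{LS}.

Our purpose is to show that the two weight problem obeys a dichotomy. For $p<q$ it has an explicit solution in all the spaces above.

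\begin{thm}\label{thm:A}
Let $X$ be as in {\rm(T)} or {\rm(H)}, let $1<p<q<\infty$ and $0\le\alpha<1$. Given weights $u,\sigma$, set
\[
[u,\sigma]=\sup_{z\in X,\,r>0}\sigma(B(z,r))^{\frac1{p'}}\|\varphi_{z,r}\|_{Y},\qquad
\varphi_{z,r}(x)=\frac1{|B(x,d(x,z)+r)|^{1-\alpha}},
\]
where $0\cdot\infty=0$. Then
\[
[u,\sigma]\le\cN(u,\sigma)\le C\,[u,\sigma].
\]
In case {\rm(T)} one may take $C=8\big(1-2^{\frac1q-\frac1p}\big)^{-1}$. In case {\rm(H)}, $C$ depends only on $p$, $q$ and $X$.
\end{thm}

Nothing is assumed about the weights, and on trees the constant does not depend on the tree or on its measure. On $T^k$ and $\Hn$ the volume of a ball is essentially independent of its center. Hence in those spaces the weak type $(p,q)$ holds if and only if
\begin{equation}\label{eq:tworadii}
u(B(z,s))^{\frac1q}\,\sigma(B(z,r))^{\frac1{p'}}\lesssim|B(z,r+s)|^{1-\alpha}\qquad z\in X,\ r,s>0 .
\end{equation}
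This is the classical $A_{p,q}$ condition, with two concentric balls in place of one.

The same method applies to the potential operators
\[
I_\Phi f(x)=\int_X\Phi(d(x,y))|f(y)|\,dy .
\]

\begin{thm}\label{thm:pot}
Let $X$ be as in {\rm(H)} and $1<p<q<\infty$. Let $\Phi(s)=e^{-\kappa s}\psi(s)$ be positive and nonincreasing on $(0,\infty)$, where $\kappa\ge0$ and $\psi(s)\simeq\psi(t)$ for $s\le t\le2s$. Then $\|I_\Phi(f\sigma)\|_{L^q(u)}\lesssim\|f\|_{L^p(\sigma)}$ holds if and only if the quantities
\begin{gather*}
\big\|e^{-\kappa d(\cdot,z)}\chi_{B}\big\|_{L^{p'}(\sigma)}\big\|\Phi(d(\cdot,z))\chi_{X\setminus B}\big\|_{L^q(u)},\\
\big\|e^{-\kappa d(\cdot,z)}\chi_{B}\big\|_{L^{q}(u)}\big\|\Phi(d(\cdot,z))\chi_{X\setminus B}\big\|_{L^{p'}(\sigma)}
\end{gather*}
are bounded uniformly over all balls $B=B(z,r)$.
\end{thm}

On $\Hn$, let $\rho=\frac{n-1}2$, $\zeta>0$ and $0<\beta<n$. By \cite{AJ}, the kernel of $(-\Delta-\rho^2+\zeta^2)^{-\beta/2}$ is comparable to $s^{\beta-n}$ for $s\le1$ and to $s^{\frac\beta2-1}e^{-(\rho+\zeta)s}$ for $s\ge1$. Thus Theorem \ref{thm:pot} characterizes, for $p<q$, the two weight Hardy--Littlewood--Sobolev inequalities for these Riesz and Bessel potentials.

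We turn to the other half of the dichotomy. Given a matrix $K=(K_{ab})_{a,b=1}^N$ and $\mu,\nu\in[0,\infty)^N$, let $\cN_K(\mu,\nu)$ be the best constant in
\[
\Big\|\Big(\sum_bK_{ab}c_b\nu_b\Big)_a\Big\|_{Y(\mu)}\le\cN_K(\mu,\nu)\Big(\sum_b|c_b|^p\nu_b\Big)^{1/p}.
\]

\begin{thm}\label{thm:univ}
Let $1<q\le p<\infty$, $\alpha=0$, and let $K$ be any $N\times N$ matrix with positive entries. There exist weights $u_1,\dots,u_N,\sigma_1,\dots,\sigma_N$ on $T^k$, with pairwise disjoint bounded supports, such that for all $\mu,\nu\in[0,\infty)^N$
\begin{equation}\label{eq:univ}
\frac1{3k}\,\cN_K(\mu,\nu)\le\cN\Big(\sum_a\mu_au_a,\sum_b\nu_b\sigma_b\Big)\le18\,\cN_K(\mu,\nu).
\end{equation}
The same holds on $\Hn$, with constants depending only on $n$.
\end{thm}

The constants do not depend on $K$ or $N$. Therefore any criterion for $M$ with $q\le p$, of strong or of weak type, would yield one for every positive kernel and every pair of weights. This is why we do not offer a criterion for general pairs in that range. The vanishing of the weights plays no role, since adding small positive summable weights on $T^k$ changes $\cN$ as little as we please.

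It remains to understand what \eqref{eq:test} does express when $p=q$. On $T^k$ let $T_j$ be the set of vertices at distance $j$ from the root. If $z\in T_i$ and $j\ge i$, the \emph{layer} $T_j(z)$ is the set of descendants of $z$ in $T_j$. We say that $\sigma$ is \emph{doubling of order $\beta$} if
\begin{equation}\label{eq:doub}
\sigma(T_j(z'))\lesssim k^{\beta d(z,z')}\sigma(T_j(z))
\end{equation}
for every layer $T_j(z)$ and every ancestor $z'$ of $z$. Every radial weight is doubling of order $1$.

\begin{thm}\label{thm:test}
Let $1<p=q<\infty$ and $\alpha=0$.
\begin{itemize}
\item[(a)] On any tree as in {\rm(T)}, condition \eqref{eq:test} implies that
\[
\|M(\chi_E\sigma)\|_Y\le8p'\,\cT\,\sigma(E)^{1/p}\qquad\text{for every set }E.
\]
Hence \eqref{eq:test} holds if and only if $f\mapsto M(f\sigma)$ maps $L^{p,1}(\sigma)$ to $Y$.
\item[(b)] On $T^k$, if $\sigma$ is doubling of some order $\beta<2$ and $u$ is arbitrary, then \eqref{eq:test} is equivalent to $\cN(u,\sigma)<\infty$.
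\end{itemize}
\end{thm}

For the strong type, part (b) is false when $\beta=2$ (see Proposition \ref{prop:fail}). In particular the testing theorem of \cite{YYZ} does not extend to two weights.

Let us comment on the ideas involved. Theorems \ref{thm:A} and \ref{thm:pot} are proved by cutting the space at a median of the measure $|f|^p\sigma$. The gain that such a bisection produces when $p<q$ is the mechanism of the Christ--Kiselev lemma \cite{CK}. Two weight estimates for summation operators on trees with $p<q$ were obtained by Vasil'eva \cite{V}. Theorem \ref{thm:univ} relies on repeating a copy of $K$ over many generations of the tree, so that no function can take advantage of most of the copies. Theorem \ref{thm:test}(a) uses an ordering of the balls of a tree which is known in the theory of totally balanced matrices \cite{Ta,HKS}.

The plan of the paper is the following. Section \ref{sec:ex} contains examples, including the answer to the question in \cite{LS}. In Section \ref{sec:diff} we show that testing on balls is not sufficient for two weights. Theorems \ref{thm:A} and \ref{thm:pot} are proved in Section \ref{sec:A}, and Theorem \ref{thm:univ} in Section \ref{sec:univ}. Section \ref{sec:test} deals with Theorem \ref{thm:test}.

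\section{Examples}\label{sec:ex}

Our first application concerns the segment of exponents left open in \cite{LS}.

\begin{cor}
Let $0<\alpha<1$ and $\max\{\frac1\alpha,\frac1{1-\alpha}\}<q<\infty$. On the homogeneous tree of degree $k+1\ge3$, $M_\alpha$ is bounded from $L^{1/\alpha}$ to $L^q$.
\end{cor}

\begin{proof}
Here $|B(x,r)|\simeq k^r$, $p=\frac1\alpha<q$ and $\frac1{p'}=1-\alpha$. Therefore
\[
[1,1]^q\simeq\sum_{j\ge0}k^jk^{-(1-\alpha)qj}<\infty,
\]
and Theorem \ref{thm:A} applies.
\end{proof}

Next we find the exact range for pairs of exponential weights. We write $|x|$ for the distance from $x$ to the root $o$.

\begin{cor}
Let $1<p<q<\infty$, $\gamma=1-\alpha$, $u(x)=k^{a|x|}$ and $\sigma(x)=k^{b|x|}$ on $T^k$. The weak type estimate \eqref{eq:main} holds if and only if
\[
1+a\le\gamma q,\qquad1+b\le\gamma p',\qquad\frac aq+\frac b{p'}\le0 .
\]
The strong type estimate holds if and only if, in addition, $1+a<\gamma q$.
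\end{cor}

\begin{proof}
We have $[u,\sigma]\simeq\sup_zA_1(z)A_2(z)$, where
\[
A_1(z)=\sup_rk^{-\gamma r}\sigma(B(z,r))^{1/p'},\qquad A_2(z)=\|k^{-\gamma d(\cdot,z)}\|_Y .
\]
The conditions on $1+a$ and $1+b$ say that $A_2(o)$ and $A_1(o)$ are finite. The third one is necessary because $A_1(z)A_2(z)\gtrsim\sigma(z)^{1/p'}u(z)^{1/q}$.

Conversely, the three conditions allow us to choose $\tau\in(-\gamma,\gamma)$ with $\frac b{p'}\le\tau\le-\frac aq$. Going up $m$ steps from $z$ and then down $j$ steps one reaches at most $k^j$ vertices, all of them in $T_{|z|-m+j}$. Summing first in $j$,
\[
A_1(z)^{p'}\lesssim\sum_{m=0}^{|z|}k^{b(|z|-m)-\gamma p'm}\lesssim k^{\tau p'|z|},\qquad
A_2(z)^{q}\lesssim\sum_{m=0}^{|z|}k^{a(|z|-m)-\gamma qm}\lesssim k^{-\tau q|z|}.
\]
Hence $A_1A_2$ is bounded.
\end{proof}

\section{Differences with the classical theory}\label{sec:diff}

We first fix some notation for rooted trees, where radii will be integers. Let $x_l$ be the ancestor of $x$ with $|x_l|=l$, and let $x\wedge y$ be the last common ancestor of $x$ and $y$. Since $d(x,y)=|x|+|y|-2|x\wedge y|$,
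\begin{equation}\label{eq:ball}
y\in B(x,r)\iff|y|\le2|x\wedge y|+t,\qquad\text{where } t=r-|x|,
\end{equation}
and equality holds exactly when $d(x,y)=r$. On $T^k$ we have $k^r\le|B(x,r)|\le3k^r$, and so
\begin{equation}\label{eq:sph}
\tfrac13M^\bullet f\le Mf\le2M^\bullet f,\qquad M^\bullet f(x)=\sup_{r\ge0}k^{-r}\sum_{d(x,y)=r}|f(y)| .
\end{equation}

\begin{prop}\label{prop:fail}
Let $1<p<\infty$. There are positive weights $u,\sigma$ on $T^k$ such that $\sigma$ is doubling of order $2$ and \eqref{eq:test} holds with $Y=L^p(u)$, but $\|M(f\sigma)\|_{L^p(u)}\lesssim\|f\|_{L^p(\sigma)}$ fails.
\end{prop}

\begin{proof}
Declare one child of each vertex to be light. Let $\pi$ be the law of the random ray from $o$ that moves to the light child with probability $k^{-2}$, and to each other child with probability $(k+1)k^{-2}$. Let $[x]$ be the set of rays through $x$ and $\pi(x)=\pi([x])$. The function $\lambda(x)=k^{2|x|}\pi(x)$ is nondecreasing along rays, and light steps do not change it.

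Let $X_m$ be the set of vertices at which a ray completes, for the first time, $m$ consecutive light steps. The sets $[x]$, $x\in X_m$, are disjoint and have total probability one. Define
\[
\sigma(x)=k^{p'|x|}\pi(x),\qquad
u(x)=\frac{k^{p|x|}\pi(x)}{\lambda(x)^{p}}\sum_{i\ge1}\frac{\chi_{X_{2^i}}(x)+\chi_{T_{i-1}}(x)}{i^2}.
\]
Then $\sigma(T_j(z))=k^{jp'}\pi(z)$, so $\sigma$ is doubling of order $2$.

Let $L=T_j(z)$. A sphere centered at $x$ that meets $T_j$ has radius $|x|+j-2l$ for some $l\le\min\{j,|x|\}$, and it meets $T_j$ inside $T_j(x_l)$. Hence
\[
M^\bullet(\chi_L\sigma)(x)\le k^{-|x|}\lambda(x)\,k^{j(p'-1)}\max_{l\le|x|}\frac{\pi([z]\cap[x_l])}{\pi(x_l)} .
\]
On $[x]$, the last factor is bounded by the martingale maximal function of $\chi_{[z]}$. Summing separately over each $X_{2^i}$ and each $T_{i-1}$, Doob's inequality gives
\[
\|M(\chi_L\sigma)\|^p_{L^p(u)}\lesssim k^{jp'}\pi(z)=\sigma(L).
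\]
Now let $B=B(x,r)$. By \eqref{eq:ball}, the $j$ for which $B\cap T_j\ne\emptyset$ form an interval, and for them $B\cap T_j=T_j(x_l)$ with $l=\max\{0,\lceil\frac{j-t}2\rceil\}$. Within that interval $\sigma(B\cap T_{j+2})\ge k^{2p'-2}\sigma(B\cap T_j)$. Thus $\sum_j\sigma(B\cap T_j)^{1/p}\lesssim\sigma(B)^{1/p}$, and \eqref{eq:test} follows.

Finally let $m=2^i$ and $f=\sum_{j=J}^{J+2m}k^{-j(p'-1)}\chi_{T_j}$, so that $\|f\|_{L^p(\sigma)}^p=2m+1$. Take $x\in X_m$ with $|x|\le J$, and let $r=J+2m-|x|$ and $t=r-|x|$. The ball $B(x,r)$ contains the disjoint layers $T_{2l+t}(x_l)$ with $|x|-m\le l\le|x|$. On each of them the sum of $f\sigma$ equals $k^{t}\lambda(x_l)=k^t\lambda(x)$. Consequently
\[
M(f\sigma)(x)\ge\frac m3k^{-|x|}\lambda(x).
\]
Letting $J\to\infty$ we obtain $\cN(u,\sigma)^p\ge i^{-2}(m/3)^p(2m+1)^{-1}$, which is unbounded in $i$.
\end{proof}

By Theorem \ref{thm:test}(a), this pair even satisfies the testing condition over all sets.

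\section{Proof of Theorems \ref{thm:A} and \ref{thm:pot}}\label{sec:A}

Besides the triangle inequality and monotone convergence, we shall use the following property of $Y$:
\begin{equation}\label{eq:upper}
\Big\|\sup_i|g_i|\Big\|_Y^q\le\sum_i\|g_i\|_Y^q .
\end{equation}
For $L^{q,\infty}(u)$ and finitely many $g_i$, it follows by splitting $F$ according to which $|g_i|$ is largest and applying H\"older's inequality. The countable case follows by monotone convergence. We write
\[
d_z(x,y)=d(x,z)+d(z,y).
\]

\subsection{Proof of Theorem \ref{thm:A}}
The geometry enters through the next lemma.

\begin{lem}\label{lem:median}
Let $s>1$. There exist $\vartheta<1$ and $C_0\ge0$ with the following property. For every compactly supported probability density $\theta$ on $X$ there are a point $z$, a finite partition $\{V_i\}$ of $X$ and sets $U_i$ such that $\sum_i\theta(U_i)^s\le\vartheta$ and
\begin{equation}\label{eq:through}
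d_z(x,y)\le d(x,y)+C_0\min\{d(x,y),1\}\qquad x\in V_i,\ y\notin U_i .
\end{equation}
In case {\rm(T)} we may take $C_0=0$ and $\vartheta=2^{1-s}$.
\end{lem}

\begin{proof}
In both cases let $z$ minimize $\int_Xd(z,y)\theta(y)\,dy$.

\emph{Case} (T). Let $U_i=V_i$, $i\ge1$, be the components of $X\setminus\{z\}$, and put $V_0=\{z\}$, $U_0=\emptyset$. If $x\in V_i$ and $y\notin U_i$, the path from $x$ to $y$ goes through $z$. Moving $z$ to its neighbor in $U_i$ changes the integral by $1-2\theta(U_i)$. Hence $\theta(U_i)\le\frac12$, and $\sum_i\theta(U_i)^s\le2^{1-s}$.

\emph{Case} (H). For $y\neq z$ let $\omega(y)$ be the unit tangent vector at $z$ pointing to $y$, and let $\omega(z)$ be any unit vector. The function $d(\cdot,y)$ is $1$-Lipschitz, and for $y\ne z$ its gradient at $z$ is $-\omega(y)$. By dominated convergence and the choice of $z$, $\int\omega\,\theta=0$.

Some coordinate $\phi$ of $\omega$ in an orthonormal basis satisfies $\int\phi^2\theta\ge\frac1n$. Since $|\phi|\le1$ and $\int\phi\,\theta=0$, we get $\int\phi_\pm\theta\ge\frac1{2n}$. With $c=\frac1{4n}$ it follows that
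\[
\theta(\{\phi\ge c\})\ge c,\qquad\theta(\{\phi\le-c\})\ge c .
\]
Let $m$ be a positive integer and $\eta=c/m$. By pigeonholing there is an interval $(h-\eta,h+\eta)\subset(-c,c)$ with $\theta(\{|\phi-h|<\eta\})\le\frac1m$. Put
\[
V_1=\{\phi\le h\},\quad V_2=\{\phi>h\},\quad U_1=\{\phi<h+\eta\},\quad U_2=\{\phi>h-\eta\}.
\]
Then
\[
\theta(U_1)^s+\theta(U_2)^s\le(1-c)^{s-1}\Big(1+\frac1m\Big)=:\vartheta,
\]
and we fix $m=m(n,s)$ so that $\vartheta<1$.

Let $x\in V_i$ and $y\notin U_i$, so that $|\omega(x)-\omega(y)|\ge\eta$. Write $a=d(x,z)$ and $b=d(y,z)$. In nonpositive curvature $\exp_z$ does not decrease distances, whence
\[
d(x,y)^2\ge|a\omega(x)-b\omega(y)|^2\ge(a-b)^2+ab\eta^2\ge\tfrac14\eta^2(a+b)^2 .
\]
Thus $d_z(x,y)\le\frac2\eta d(x,y)$. Next let $g=(x|y)_z\le\min\{a,b\}$, and let $x',y'$ be the points at distance $g$ from $z$ on the geodesics to $x$ and to $y$. For the same reason $d(x',y')\ge g\eta$. On the other hand $(x'|x)_z=(y|y')_z=g$, so hyperbolicity gives $(x'|y')_z\ge g-2\delta$, that is, $d(x',y')\le4\delta$. Hence
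\[
d_z(x,y)-d(x,y)=2g\le8\delta/\eta,
\]
and \eqref{eq:through} holds with $C_0=\max\{2,8\delta\}/\eta$.
\end{proof}

Let $R$ be $M_\alpha$, or the operator $I_\Phi$ of Theorem \ref{thm:pot}. We denote by $R_z$ the operator obtained by replacing $d$ with $d_z$, namely
\[
\sup_{r>0}|B(x,r)|^{\alpha-1}\int_{\{y\,:\,d_z(x,y)\le r\}}|f|\qquad\text{or}\qquad\int_X\Phi(d_z(x,y))|f(y)|\,dy .
\]
We write $\|R\|$ for the norm of $f\mapsto R(f\sigma)$ from $L^p(\sigma)$ to $Y$.

\begin{lem}\label{lem:loc}
If $1<p<q<\infty$, then
\[
\sup_z\|R_z\|\le\|R\|\le C\sup_z\|R_z\|,
\]
with $C$ independent of the weights. In case {\rm(T)}, $C=(1-2^{\frac1q-\frac1p})^{-1}$.
\end{lem}

\begin{proof}
The first inequality holds because $d\le d_z$. For the second, let $A=\sup_z\|R_z\|$. Let $R^\varepsilon$ be obtained from $R$ by keeping only the radii $r\ge\varepsilon$, or by replacing $\Phi$ with $\min\{\Phi,1/\varepsilon\}$. Restricting $u$ and $\sigma$ to a compact set does not increase $A$. So, by monotone convergence, it is enough to bound $\|R^\varepsilon\|$ for compactly supported weights. For those, $\|R^\varepsilon\|<\infty$ by H\"older's inequality.

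Let $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$, and apply Lemma \ref{lem:median} with $\theta=f^p\sigma$ and $s=q/p$. We claim that
\[
R(f\sigma\chi_{X\setminus U_i})(x)\le C_1R_z(f\sigma)(x),\qquad x\in V_i .
\]
In case (T) this is immediate, with $C_1=1$. In case (H) put $r^*=r+C_0\min\{r,1\}$. The Bishop--Gromov theorem gives $|B(x,r^*)|\lesssim|B(x,r)|$, and the hypothesis on $\Phi$ gives $\Phi(r)\lesssim\Phi(r^*)$. The claim then follows from \eqref{eq:through}. Therefore
\[
R^\varepsilon(f\sigma)\le C_1R_z(f\sigma)+\max_iR^\varepsilon(f\chi_{U_i}\sigma),
\]
and by \eqref{eq:upper}
\[
\|R^\varepsilon(f\sigma)\|_Y\le C_1A+\|R^\varepsilon\|\Big(\sum_i\theta(U_i)^{q/p}\Big)^{1/q}\le C_1A+\vartheta^{1/q}\|R^\varepsilon\| .
\]
Taking the supremum over $f$ we get $\|R^\varepsilon\|\le C_1A/(1-\vartheta^{1/q})$.
\end{proof}

What is left is a one-dimensional estimate.

\begin{proof}[Proof of Theorem \ref{thm:A}]
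Since $B(z,r)\subset B(x,d(x,z)+r)$, we have
\[
M_\alpha(\chi_{B(z,r)}\sigma)\ge\sigma(B(z,r))\varphi_{z,r},
\]
and hence $[u,\sigma]\le\cN(u,\sigma)$. By Lemma \ref{lem:loc} it remains to see that $\|R_z\|\le8[u,\sigma]$ for $R=M_\alpha$.

Let $f\ge0$ be bounded with compact support. For each integer $j$ with $2^j\le\int f\sigma$, let $B_j=B(z,r_j)$ be the smallest ball centered at $z$ with $\int_{B_j}f\sigma\ge2^j$. On trees $r_j$ may vanish, which is harmless because the radii $0$ and $\frac12$ give the same ball and the same function $\varphi_{z,r}$. As $\varphi_{z,r}$ is nonincreasing in $r$,
\[
R_z(f\sigma)=\sup_r\varphi_{z,r}\int_{B(z,r)}f\sigma\le2\sup_j2^j\varphi_{z,r_j}.
\]
Put $\lambda_j=2^j/\sigma(B_j)$. From \eqref{eq:upper} and $p<q$,
\[
\|R_z(f\sigma)\|_Y\le2[u,\sigma]\Big(\sum_j2^{j}\lambda_j^{p-1}\Big)^{1/p}.
\]
The part of $B_j$ where $f\le\lambda_j/2$ contributes at most $2^{j-1}$ to $\int_{B_j}f\sigma$. Thus $2^{j-1}\le\int_{\{f>\lambda_j/2\}}f\sigma$. Using this for the largest $j$ with $\lambda_j>\lambda$, we find that
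\[
\sum_{j:\,\lambda_j>\lambda}2^j\le4\int_{\{f>\lambda/2\}}f\sigma,\qquad\lambda>0 .
\]
Integration against $(p-1)\lambda^{p-2}d\lambda$ yields $\sum_j2^j\lambda_j^{p-1}\le2^{p+1}\|f\|^p_{L^p(\sigma)}$. Hence $\|R_z\|\le8[u,\sigma]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pot}}
We use the weighted Hardy inequality \cite{Br}. If $1<p\le q<\infty$ and $\mu_1,\mu_2$ are absolutely continuous measures on $(0,\infty)$, then the norm of $g\mapsto\int_0^tg\,d\mu_1$ from $L^p(\mu_1)$ to $L^q(\mu_2)$ is comparable to
\[
\sup_{r>0}\mu_1((0,r))^{1/p'}\mu_2((r,\infty))^{1/q},
\]
with constants depending only on $p$ and $q$.

\begin{proof}[Proof of Theorem \ref{thm:pot}]
By Lemma \ref{lem:loc} we need only estimate $\|R_z\|$ for $R=I_\Phi$. Let $\varrho=d(\cdot,z)$. The hypothesis on $\psi$ shows that
\[
\Phi(d_z(x,y))\simeq\Phi(\varrho(x))e^{-\kappa\varrho(y)}\chi_{\{\varrho(y)\le\varrho(x)\}}+e^{-\kappa\varrho(x)}\Phi(\varrho(y))\chi_{\{\varrho(x)\le\varrho(y)\}} .
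\]
For the first kernel we may replace $f$ by its conditional expectation, with respect to $\sigma$, given $\varrho$. So we may write $f=g(\varrho)e^{-\kappa(p'-1)\varrho}$. We obtain the Hardy operator in which $\mu_1$ and $\mu_2$ are the images under $\varrho$ of $e^{-\kappa p'\varrho}\sigma$ and $\Phi(\varrho)^qu$. Its norm is comparable to the supremum over $r$ of the first quantity in the statement. The adjoint of the second kernel has the same form and acts from $L^{q'}(u)$ to $L^{p'}(\sigma)$, where $q'<p'$. It gives the second quantity.
\end{proof}

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

Multiplying $\sigma$ by $\lambda^{p'}$ multiplies $\cN(u,\sigma)$ by $\lambda$. We may therefore assume that $K_{ab}\ge1$. For the same reason it suffices to prove \eqref{eq:univ} with $h\cN_K$ in place of $\cN_K$, for some $h>0$ independent of $\mu$ and $\nu$. The construction takes place in a binary subtree of $T^k$, whose vertices we write as words in the digits $0,1$.

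\subsection{Construction of the weights}
First we replace each column of $K$ by $m$ copies. Fix an integer $m\ge2$ with $m^{1/p'}\ge\max_a\sum_bK_{ab}$. For a positive integer $s_0$ to be chosen, consider the disjoint sets
\[
\Sigma_b=\{s_0+i(m+1)^b:1\le i\le m\},\qquad\Sigma=\bigcup_{b=1}^N\Sigma_b .
\]
Put $K_a(s)=K_{ab}$ if $s\in\Sigma_b$, and $K_a(s)=0$ if $s\notin\Sigma$. The positive differences of elements of $\Sigma_b$ lie in $[(m+1)^b,(m+1)^{b+1})$. Hence a translate of $\Sigma_b$ meets each $\Sigma_{b'}$, $b'\ne b$, at most once. It follows that for every $t\in\mathbb Z$
\begin{equation}\label{eq:sidon}
\Big(\sum_{s\in\Sigma_b}K_a(s+t)^{p'}\Big)^{1/p'}\le m^{1/p'}K_{ab}+\sum_{b'\ne b}K_{ab'}\le2m^{1/p'}K_{ab}.
\end{equation}

We call the elements of $\cL=\{1,\dots,N\}\times\Sigma$ letters, and give them the probabilities
\[
\pi(a,s)=\eta K_a(s)k^{-2s},
\]
where $\eta$ is the normalizing constant. Fix $s_0$ so large that $\eta\ge1$, and let $\pi_0=\min_{\cL}\pi$.

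Choose distinct binary words $\bar a$, $1\le a\le N$, of a common length $\ell$. Let $L_0=\ell+\max\Sigma+1$, and fix $L\ge L_0$ with
\begin{equation}\label{eq:L}
k^{2L}\pi_0\ge2k^{2L_0}.
\end{equation}
The letter $(a,s)$ is identified with the word $\bar a0^s10\cdots0$ of length $L$. Two distinct letters differ within their first $L_0$ digits. By concatenation each $P\in\cL^j$ is a vertex of $T_{jL}$. We write $\pi(P)$ for its product probability and $P_i$ for the sequence of its first $i$ letters.

Now we choose the number $H$ of generations. For $g$ on $\cL^H$ and $P\in\cL^j$, let $\langle g\rangle_P$ be the $\pi$-average of $g$ over the sequences that begin with $P$. Let $E_jg(\xi)=\langle g\rangle_{\xi_j}$. By H\"older's inequality if $p<2$, and by $\ell^2\subset\ell^p$ if $p\ge2$,
\[
\frac1H\sum_{j<H}\|E_{j+1}g-E_jg\|_{L^p(\pi)}^p\le H^{-\min\{1,\frac p2\}}\Big\|\Big(\sum_{j<H}|E_{j+1}g-E_jg|^2\Big)^{1/2}\Big\|^p_{L^p(\pi)} .
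\]
Burkholder's inequality \cite{Bu} bounds the last norm by $C_p\|g\|_{L^p(\pi)}$. So we can fix $H$ such that, for every $g$,
\begin{equation}\label{eq:H}
\frac1H\sum_{j<H}\|E_{j+1}g-E_jg\|_{L^p(\pi)}^p\le\pi_0\|g\|_{L^p(\pi)}^p .
\end{equation}

Let $\Omega=\bigcup_{j=0}^{H-1}\cL^j$, with the probability $\mathbb P(P)=\pi(P)/H$. For $P\in\cL^j$ put
\[
\Lambda(P)=\eta k^{2(jL+\ell)}\pi(P).
\]
For $P\in\Omega$, $1\le a\le N$, $\xi\in\cL^H$ and $s\in\Sigma$, consider the vertices
\[
x(P,a)=P\bar a0^{D(P)},\qquad y(\xi,s)=\xi0^{2s}.
\]
The integers $D(P)>\max\Sigma$ are chosen so that, for one small $h>0$ and all $P\in\Omega$,
\[
h(P):=m^{1/p'}k^{-|x(P,a)|-HL}\Lambda(P)\in(h/k,h].
\]
Note that $|x(P,a)|$ does not depend on $a$. No letter begins with $\bar a0^{\max\Sigma+1}$, so all these vertices are distinct. We define
\[
u_a(x(P,a))=\mathbb P(P),\qquad\sigma_b(y(\xi,s))=k^{2sp'}\pi(\xi)\quad\text{for }s\in\Sigma_b,
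\]
and let $u_a$ and $\sigma_b$ vanish elsewhere.

\subsection{Estimate of the norm}
Let $u=\sum_a\mu_au_a$ and $\sigma=\sum_b\nu_b\sigma_b$, and write $\nu(s)=\nu_b$ for $s\in\Sigma_b$. Given $f\ge0$, set $g_s(\xi)=k^{2s(p'-1)}f(y(\xi,s))$. Then
\begin{equation}\label{eq:g}
(f\sigma)(y(\xi,s))=\nu(s)k^{2s}\pi(\xi)g_s(\xi),\qquad\|f\|^p_{L^p(\sigma)}=\sum_{s\in\Sigma}\nu(s)\|g_s\|^p_{L^p(\pi)} .
\end{equation}
For $P\in\cL^j$, $j<H$, put
\[
W(P,a)=\sup_{t\in\mathbb Z}\sum_{\substack{s\in\Sigma\\s+t\in\Sigma}}\nu(s)K_a(s+t)\langle g_s\rangle_{P(a,s+t)},\qquad
\widetilde g_s(P)=\sum_{i=0}^j2^{i-j}\langle g_s\rangle_{P_i}.
\]
Here $P(a,s')$ denotes $P$ followed by the letter $(a,s')$.

\begin{lem}\label{lem:point}
For all $P\in\Omega$ and $1\le a\le N$,
\[
W(P,a)\le\frac{m^{1/p'}}{h(P)}M^\bullet(f\sigma)(x(P,a))\le W(P,a)+\sum_{s\in\Sigma}\nu(s)\widetilde g_s(P).
\]
\end{lem}

\begin{proof}
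Let $P\in\cL^j$ and $x=x(P,a)$. Since $d(x,y(\xi,s))=|x|+HL+2s-2|x\wedge\xi|$, formula \eqref{eq:g} gives
\[
\frac{m^{1/p'}}{h(P)}M^\bullet(f\sigma)(x)=\sup_{t\in\mathbb Z}\sum_{s\in\Sigma}\frac{\nu(s)}{\Lambda(P)}\sum_{\xi:\,|x\wedge\xi|=jL+\ell+s+t}k^{2|x\wedge\xi|}\pi(\xi)g_s(\xi).
\]
We split the inner sum into three parts.

If $\xi$ begins with $P(a,s')$, then $|x\wedge\xi|=jL+\ell+s'$. Such $\xi$ occur only when $s'=s+t\in\Sigma$, and they contribute exactly
\[
k^{2(jL+\ell+s')}\pi(P)\pi(a,s')\langle g_s\rangle_{P(a,s')}=\Lambda(P)K_a(s+t)\langle g_s\rangle_{P(a,s+t)}.
\]

If $\xi$ begins with $P(a',s')$ and $a'\ne a$, then $|x\wedge\xi|<jL+\ell$. As $\eta\ge1$, these $\xi$ contribute at most $\Lambda(P)\langle g_s\rangle_P$.

If $\xi$ and $P$ have exactly $i<j$ initial letters in common, then $|x\wedge\xi|<iL+L_0$. By \eqref{eq:L}, these $\xi$ contribute at most
\[
k^{2(iL+L_0)}\pi(P_i)\langle g_s\rangle_{P_i}\le k^{2L_0}(k^{2L}\pi_0)^{i-j}\Lambda(P)\langle g_s\rangle_{P_i}\le2^{i-j}\Lambda(P)\langle g_s\rangle_{P_i}.
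\]
Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ} for $T^k$]
Given $c_b\ge0$, take $g_s\equiv m^{-1/p}c_b$ for $s\in\Sigma_b$. Then $\|f\|^p_{L^p(\sigma)}=\sum_bc_b^p\nu_b$. Lemma \ref{lem:point}, with $t=0$, and \eqref{eq:sph} give
\[
M(f\sigma)(x(P,a))\ge\frac h{3k}\sum_bK_{ab}c_b\nu_b\qquad\text{for every }P\in\Omega.
\]
Since each $u_a$ has total mass one, this proves the lower bound.

For the upper bound let $f\geq0$ be arbitrary, and put
\[
\Delta_s(P)=\max_{e\in\cL}|\langle g_s\rangle_{Pe}-\langle g_s\rangle_P|,\qquad G_b=\Big(\sum_{s\in\Sigma_b}(\widetilde g_s+\Delta_s)^p\Big)^{1/p}.
\]
Conditional expectations are contractions, so $\|\widetilde g_s\|_{L^p(\mathbb P)}\le2\|g_s\|_{L^p(\pi)}$. Also
\[
\Delta_s(P)^p\le\pi_0^{-1}\sum_{e\in\cL}\pi(e)|\langle g_s\rangle_{Pe}-\langle g_s\rangle_P|^p,
\]
so \eqref{eq:H} gives $\|\Delta_s\|_{L^p(\mathbb P)}\le\|g_s\|_{L^p(\pi)}$. Hence, by \eqref{eq:g},
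\begin{equation}\label{eq:G}
\sum_b\nu_b\|G_b\|^p_{L^p(\mathbb P)}\le3^p\|f\|^p_{L^p(\sigma)}.
\end{equation}
Since $\langle g_s\rangle_{Pe}\le\widetilde g_s(P)+\Delta_s(P)$, Lemma \ref{lem:point}, H\"older's inequality, \eqref{eq:sidon} and \eqref{eq:sph} yield
\[
M(f\sigma)(x(P,a))\le2h\sum_b(2K_{ab}+1)G_b(P)\nu_b\le6h\sum_bK_{ab}G_b(P)\nu_b .
\]
Apply \eqref{eq:upper} to the restrictions of $M(f\sigma)$ to the sets $\{x(P,a):1\le a\le N\}$, $P\in\Omega$. This gives
\[
\|M(f\sigma)\|_Y\le6h\,\cN_K(\mu,\nu)\Big(\sum_{P\in\Omega}\mathbb P(P)\Big(\sum_bG_b(P)^p\nu_b\Big)^{q/p}\Big)^{1/q}.
\]
Because $q\le p$, Jensen's inequality and \eqref{eq:G} bound the right-hand side by $18h\,\cN_K(\mu,\nu)\|f\|_{L^p(\sigma)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ} for $\Hn$]
Take $k=4^{n-1}$. In the upper half-space model, send the binary word $x=\epsilon_1\cdots\epsilon_l$ to
\[
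\iota(x)=\Big(3\sum_{i=1}^l\epsilon_i4^{-i},0,\dots,0,4^{-l}\Big).
\]
For $x\ne y$ the Euclidean distance between $\iota(x)$ and $\iota(y)$ lies between $\frac124^{-|x\wedge y|}$ and $\sqrt2\,4^{-|x\wedge y|}$. The formula for the hyperbolic distance then gives
\[
1+\tfrac184^{d(x,y)}\le\cosh d_{\Hn}(\iota(x),\iota(y))\le1+4^{d(x,y)} .
\]
Thus $d_{\Hn}(\iota(x),\iota(y))=d(x,y)\log4+O(1)$, and the balls $B_x=B(\iota(x),\frac14)$ are at distance at least $\frac25$ from each other. Hyperbolic balls of radius $r\ge\frac25$ have volume comparable to $e^{(n-1)r}$. Hence, if $F\ge0$ is supported in $\bigcup_{y\ne x}B_y$ and $\bar F(y)=\int_{B_y}F$, then
\[
M_{\Hn}F\simeq M_{T^k}\bar F(x)\qquad\text{on }B_x,
\]
with constants depending only on $n$. Spread the masses $u_a(x)$ and $\sigma_b(y)$ uniformly over $B_x$ and $B_y$. The supports of $u$ and $\sigma$ are disjoint, and averaging $f$ over each $B_y$ does not increase $\|f\|_{L^p(\sigma)}$. So the constants $\cN$ on $\Hn$ and on $T^k$ are comparable.
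\end{proof}

\section{Testing conditions}\label{sec:test}

We finish with the proof of Theorem \ref{thm:test}. Let $X$ be any tree as in (T), and fix a root $o$. For a ball $B=B(x,r)$ write $t(B)=r-|x|$ and $B^j=\{y\in B:|y|\le j\}$.

\begin{lem}\label{lem:order}
Let $B$ and $\widetilde B$ be balls.
\begin{itemize}
\item[(i)] If $t(B)\le t(\widetilde B)$ and $y\in B\cap\widetilde B$, then $B^{|y|}\subset\widetilde B^{|y|}$.
\item[(ii)] Each $B^j$ is a union of at most two balls.
\end{itemize}
\end{lem}

\begin{proof}
Let $x,\tilde x$ be the centers, $t=t(B)$ and $\tilde t=t(\widetilde B)$. If $w\in B^{|y|}$, then by \eqref{eq:ball}
\[
2|\tilde x\wedge w|\ge2\min\{|\tilde x\wedge y|,|y\wedge x|,|x\wedge w|\}\ge|w|-\tilde t .
\]
So $w\in\widetilde B$, which proves (i).

For (ii), we have $B^j=B(o,j)$ if $j\le t$, and $B^j=B$ if $j\ge2|x|+t$. For $0\le l<|x|$, \eqref{eq:ball} shows that
\[
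B^{2l+t}=B(x_l,l+t),\qquad B^{2l+t+1}=B(x_l,l+t)\cup B(x_{l+1},l+t),
\]
where balls of negative radius are empty.
\end{proof}

This leads to a substitute for the Calder\'on--Zygmund decomposition, valid for every weight.

\begin{lem}\label{lem:CZ}
Let $\mathcal B$ be a finite family of balls and $E\subset X$. For each $0<\lambda<1$ there is a family $\cQ_\lambda$ of sets of the form $B^j$, $B\in\mathcal B$, such that $\sum_{Q\in\cQ_\lambda}\sigma(Q)\le\sigma(E)/\lambda$ and
\[
\sigma(E\cap B)\le4\int_0^1\max_{Q\in\cQ_\lambda}\sigma(Q\cap B)\,d\lambda,\qquad B\in\mathcal B .
\]
\end{lem}

\begin{proof}
For $B\in\mathcal B$ and $m\in\mathbb Z$ put
\[
Q(B,m)=\{y\in B:\sigma(B^{|y|})\le2^m\},\qquad G(B,m)=Q(B,m)\setminus Q(B,m-1).
\]
Each $Q(B,m)$ has the form $B^j$, and $\sigma(Q(B,m))\le2^m$. The sets $G(B,m)$, $m\in\mathbb Z$, partition $B$ up to a $\sigma$-null set.

Call $(B,m)$ $\lambda$-heavy if $\sigma(E\cap G(B,m))>\lambda2^m$. Only finitely many pairs have $G(B,m)\neq\emptyset$, and we list them once and for all in nonincreasing order of $t(B)$. Run through the $\lambda$-heavy ones, and select a pair if its set $G$ is disjoint from those of the pairs already selected. Let $\cQ_\lambda$ consist of the sets $Q(B,m)$ of the selected pairs. It is a step function of $\lambda$. By disjointness,
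\[
\sum_{Q\in\cQ_\lambda}\sigma(Q)\le\sum_{(B,m)\text{ selected}}2^m\le\frac{\sigma(E)}\lambda .
\]
If $(B,m)$ is $\lambda$-heavy, there are a selected pair $(\widetilde B,\widetilde m)$ with $t(\widetilde B)\ge t(B)$ and a point $y\in G(B,m)\cap G(\widetilde B,\widetilde m)$. By Lemma \ref{lem:order}(i),
\[
B^{|y|}\subset\widetilde B^{|y|}\subset Q(\widetilde B,\widetilde m).
\]
Since $\sigma(B^{|y|})>2^{m-1}$, we get $2^{m-1}<\max_{Q\in\cQ_\lambda}\sigma(Q\cap B)$. Summing a geometric series,
\[
\sigma(E\cap B)=\int_0^1\sum_{m:\,(B,m)\ \lambda\text{-heavy}}2^m\,d\lambda\le4\int_0^1\max_{Q\in\cQ_\lambda}\sigma(Q\cap B)\,d\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(a) By monotone convergence we may restrict the supremum in $M$ to a finite family $\mathcal B$ of balls. Call the resulting operator $M_{\mathcal B}$. Lemma \ref{lem:CZ} gives
\[
M_{\mathcal B}(\chi_E\sigma)\le4\int_0^1\max_{Q\in\cQ_\lambda}M(\chi_Q\sigma)\,d\lambda .
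\]
By Lemma \ref{lem:order}(ii), $\|M(\chi_Q\sigma)\|_Y\le2\cT\sigma(Q)^{1/p}$. Using \eqref{eq:upper},
\[
\|M_{\mathcal B}(\chi_E\sigma)\|_Y\le8\cT\int_0^1\Big(\frac{\sigma(E)}\lambda\Big)^{1/p}d\lambda=8p'\cT\sigma(E)^{1/p}.
\]
The estimate on $L^{p,1}(\sigma)$ follows by writing $|f|=\int_0^\infty\chi_{\{|f|>\lambda\}}d\lambda$. The converse is immediate.

(b) Only the sufficiency of \eqref{eq:test} needs proof. Let $f\ge0$, and let $\langle f\rangle_L$ denote the $\sigma$-average of $f$ on a layer $L$, or zero if $\sigma(L)=0$. Fix $x$ and $r$, and let $t=r-|x|$. By \eqref{eq:ball}, the sphere of center $x$ and radius $r$ is covered by the layers
\[
L_l=T_{2l+t}(x_l),\qquad\max\{0,-t\}\le l\le|x|.
\]
Put $s=s(l)=\min\{l+t,|x|-l\}$. The layer $T_{2l+t}(x_{l+s})$ lies in $L_l\cap B(x,r-2s)$. Hence \eqref{eq:doub} gives
\[
k^{-r}\sigma(L_l)\lesssim k^{\beta s-r}\sigma\big(L_l\cap B(x,r-2s)\big)\lesssim k^{(\beta-2)s}M(\chi_{L_l}\sigma)(x).
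\]
The function $s(l)$ takes each value at most twice, and $\beta<2$. Multiplying by $\langle f\rangle_{L_l}$, summing in $l$ and using \eqref{eq:sph}, we obtain
\[
M(f\sigma)\lesssim\sup_L\,\langle f\rangle_LM(\chi_L\sigma),
\]
where the supremum runs over all layers.

Any two layers are nested or disjoint, and each is contained in only finitely many others. Let $\mathcal F_i$ be the family of maximal layers with $\langle f\rangle_L>2^i$. Its members are disjoint, so
\[
\sum_{L\in\mathcal F_i}\sigma(L)\le2^{1-i}\int_{\{f>2^{i-1}\}}f\sigma .
\]
Moreover $M(f\sigma)\lesssim\sup_i\sup_{L\in\mathcal F_i}2^iM(\chi_L\sigma)$. By \eqref{eq:upper} and part (a),
\[
\|M(f\sigma)\|_Y^p\lesssim\cT^p\sum_{i\in\mathbb Z}2^{ip}\sum_{L\in\mathcal F_i}\sigma(L)\lesssim\cT^p\|f\|^p_{L^p(\sigma)} .\qedhere
\]
\end{proof}

\end{document}
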